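# The Approximability of Label Consistent Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label consistent clustering asks for the best clustering of an enlarged point set that reassigns at most $S$ of the old points. We show that this constraint makes both $k$-center and $k$-median strictly harder to approximate. For $k$-center, every factor below $3$ is NP-hard, which matches the known algorithm. For $k$-median, every factor below $2$ is NP-hard even on ultrametrics, where $2$ is the exact threshold. For general metrics, we give a polynomial-time $(12/5+\varepsilon)$-approximation for $k$-median that respects both budgets and has no additive error.

## 1 Introduction

When a data set grows, its clustering has to be updated, and every point that changes cluster disturbs the applications that use its label. Chakraborty, Fichtenberger, Haeupler, Lattanzi, Norouzi-Fard and Svensson [3], and independently Gadekar, Gionis and Marette [9], proposed to put a hard budget on the number of such points.

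**Label Consistent Clustering.** A clustering of a finite metric space $(P,d)$ consists of a set $C\subseteq P$ of at most $k$ centers and an assignment $\mu:P\to C$. Its $k$-center cost is $\max_j d(j,\mu(j))$, and its $k$-median cost is $\sum_j d(j,\mu(j))$.

**Definition** ([3]). The input consists of point sets $P_1\subseteq P_2$, a clustering $(C_1,\mu_1)$ of $P_1$, and an integer $S$. A clustering $(C_2,\mu_2)$ of $P_2$ is *feasible* if $\mu_2(j)\ne\mu_1(j)$ for at most $S$ points $j\in P_1$. The goal is to find a feasible clustering of minimum cost. We denote this cost by OPT.

Without the budget $S$, both objectives are understood. The best polynomial-time factor is $2$ for $k$-center [12]. For $k$-median with specified candidate centers, it was recently shown to be $1+2/e\approx1.736$ [15]. These were also the only known lower bounds for the label consistent problems, so it was open whether consistency costs anything in approximability.

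**Our contribution and techniques.** We first settle $k$-center. Gadekar et al. [9] gave a $3$-approximation and asked for the gap between $2$ and $3$ to be closed.

**Theorem 1.** *For every $\varepsilon>0$, label consistent $k$-center is NP-hard to approximate within $3-\varepsilon$. Hence its approximation threshold is exactly $3$.*

For $k$-median, the budget creates a source of hardness that is unrelated to geometry.

**Theorem 2.** *For every $\varepsilon>0$, label consistent $k$-median is NP-hard to approximate within $2-\varepsilon$, even when all distances are $0$ or $1$. On ultrametrics it has a polynomial-time $2$-approximation, so its threshold there is exactly $2$.*

Ordinary $k$-median is trivial when all distances are $0$ or $1$. With labels, a point may pay because its location has no center, or because it keeps a distant old center. A good solution makes the same points pay for both reasons. We show that it is NP-hard to achieve even a small overlap.

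Our last result comes within a factor $6/5$ of this lower bound in every metric.

**Theorem 3.** *For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm for label consistent $k$-median that, with high probability, returns at most $k$ centers, reassigns at most $S$ points, and has cost at most $(12/5+\varepsilon)\,\mathrm{OPT}$.*

We start from the iterative randomized rounding of Byrka et al. [2], with fractional updates as in [11], and add two ideas. The first enlarges the neighborhoods used in the rounding and compensates by letting fractional centers grow. This controls the cost of points whose old center is far away. The second restores both budgets exactly: we measure the rounding error in a norm whose unit ball consists of errors that the linear program can undo cheaply.

**Comparison with earlier work.** Chakraborty et al. [3] give a $6$-approximation for $k$-center. For $k$-median, write $\mathrm{cost}_1$ for the cost of the old clustering, which can be much larger than OPT. They obtain cost $O(\log k)(\mathrm{OPT}+\mathrm{cost}_1)$ with exact budgets. They also obtain cost $10\,\mathrm{OPT}+\mathrm{cost}_1$ with either $k+1$ centers or $(1+\varepsilon)S$ reassignments. Gadekar, Gionis, Marette and Nießen [10] give a $(2+\varepsilon)$-approximation in time exponential in $k$. Their polynomial-time results concern a different model, in which old centers may move and merge.

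**Additional notations.** Let $P=P_2$, $n=|P|\ge k$ and $K=|P_1|-S\geq 0$. A point $j\in P_1$ is *kept* if $\mu_2(j)=\mu_1(j)$, so feasibility means keeping at least $K$ points. Put $D_j=d(j,\mu_1(j))$. We write $\mathrm{Ball}(p,r)$ for the closed ball in $P$, and $y(A)=\sum_{i\in A}y_i$. As in [3], distinct points may share a location.

**Fact 4.** *Let $C\subseteq P$. Let $\phi_j\in[0,1]$ vanish unless $j\in P_1$ and $\mu_1(j)\in C$, and suppose $\sum_j\phi_j\ge K$. From $C$ alone one can compute a feasible assignment of cost at most $\sum_j\big(\phi_jD_j+(1-\phi_j)d(j,C)\big)$.*

Indeed, keep the $K$ eligible points with the smallest values of $D_j-d(j,C)$, and send all other points to their nearest center.

## 2 The Threshold for Label Consistent $k$-Center

The model of [9] has $P_1=P_2$, so we first check that their factor $3$ also holds here. Guess the optimal radius $R$. Let the weight of a point $c$ be the number of points within distance $R$ of $c$ whose old center is $c$. Take a maximal set of points at pairwise distances greater than $2R$. Their balls of radius $R$ are disjoint, and each contains an optimal center.

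Open a heaviest point in each ball, and then the heaviest remaining points until $k$ are open. This maximizes the weight among $k$-sets that meet all the balls. So we can keep $K$ points at distance at most $R$, and every point is within $3R$ of a center.

The lower bound uses a two-layer covering construction, in the spirit of the hardness proof for weighted $k$-center by Chuzhoy et al. [5]. We need two NP-hard gap problems.

* **Cubic vertex cover** [1]. For some constant $c\in(0,1]$, given a cubic graph $(V,E)$ and an integer $\kappa$ with $|E|/3\le\kappa\le|V|$, distinguish a minimum vertex cover of size at most $\kappa$ from one of size at least $(1+2c)\kappa$.
* **Hypergraph vertex cover** [6]. For every fixed $\eta>0$, given a hypergraph on a vertex set $W$, distinguish a minimum vertex cover of size at most $\eta|W|$ from one of size at least $(1-\eta)|W|$.

Take $\eta=c^2/24$ and reduce the same SAT formula to both problems. Create the following points:

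* a *top* point $(v,s)$ for each $v\in V$ and $s\in W$;
* a *middle* point $(e,s)$ for each $e\in E$ and $s\in W$;
* a *bottom* point $(e,x)$ for each $e\in E$ and each hyperedge $x$.

Join all pairs of top points. Join $(v,s)$ to $(e,s)$ if $v\in e$, and join $(e,s)$ to $(e,x)$ if $s\in x$.

Let $P_1=C_1$ consist of the top and middle points, each assigned to itself. Set
$$k=|C_1|,\qquad K=\kappa|W|+|E|\lfloor\eta|W|\rfloor\le k .$$
The new points are the bottom points and $k-K$ isolated points. Distances are graph distances truncated at $3$.

Suppose the formula is satisfiable. Open $(v,s)$ for every $v$ in a minimum graph cover and every $s$. Open $(e,s)$ for every $s$ in a minimum hypergraph cover and every $e$. Add old centers until $K$ are open, and open the isolated points. This gives a feasible solution of radius $1$. Theorem 1 now follows from the next lemma, proved in Appendix A.

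**Lemma 5.** *If the formula is unsatisfiable, every feasible solution has radius $3$.*

## 3 The Approximability of Label Consistent $k$-Median

### 3.1 The Threshold on Ultrametrics

For the upper bound in Theorem 2, minimize
$$\sum_jd(j,C)+\sum_{j\text{ kept}}D_j$$
over solutions that keep at least $K$ points. This quantity is at least the true cost, and its value at the optimum is at most $2\,\mathrm{OPT}$.

A tree dynamic program like that of [3] minimizes it exactly. Represent the ultrametric by a binary tree, and index the table by a node, a positive number of centers below it, and the number of points these centers keep. A leaf that keeps $s$ points pays the $s$ smallest values $D_j$ in its old cluster. An internal node splits both counts between its children. If one child gets no center, each point below that child pays the diameter of the node.

For the lower bound we use smooth label cover. An instance consists of a biregular bipartite graph $(V,W,E)$, alphabets $\Sigma$ and $\Gamma$, and maps $\pi_e:\Sigma\to\Gamma$. A labeling satisfies $e=(v,w)$ if $\pi_e$ maps the label of $v$ to the label of $w$. The instance is *$\eta$-smooth* if $\Pr_{e\ni v}[\pi_e(a)=\pi_e(a')]\le\eta$ for all $v\in V$ and all $a\ne a'$.

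**Theorem 6** (Khot [13]; see also [8, Appendix D]). *For every $\eta>0$ there are alphabets for which it is NP-hard to distinguish satisfiable $\eta$-smooth instances from those in which every labeling satisfies at most an $\eta$ fraction of the edges.*

**The construction.** Fix an integer $q$. A *site* is a tuple $u=(w,e_1,\dots,e_q)$ in which all $e_t$ are incident to $w\in W$; repetitions are allowed. Such $q$-wise agreement tests go back to Feige [7]. Replicate all sites equally, so that their number $N$ is at least $|V||\Sigma|/\eta$.

A *slot* is a pair $(u,t)$ with $t\le q$. It belongs to the endpoint of $e_t$ in $V$. Each $v\in V$ has $r=qN/|V|$ slots, divided equally among its edges.

There is one location for each site and one for each *option* $(v,a)\in V\times\Sigma$. Distinct locations are at distance $1$.

* Site $u$ holds an old center $c(u,b)$ for each $b\in\Gamma$, assigned to itself. Set $k=N|\Gamma|$.
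* Option $(v,a)$ holds one old point for each slot $(u,t)$ of $v$. The old center of this point is $c(u,\pi_{e_t}(a))$.
* Let $k_0=N+|V|(|\Sigma|-1)$, which is at most $k$ since $|\Gamma|\ge2$. Add $k-k_0$ padding locations. Put $2qN$ new points at every site and at every padding location.

Finally, set $K=(q+1)N$.

Suppose a labeling $\ell$ satisfies every edge. At each site $u=(w,\dots)$, open $c(u,\ell(w))$. Open one point at every padding location and at every option other than the options $(v,\ell(v))$. This uses $k$ centers.

All $qN$ points in the unopened options have their old centers open. Keeping these points and the $N$ open old centers gives a feasible solution of cost $qN$. Theorem 2 follows from the next lemma, proved in Appendix B.

**Lemma 7.** *For every $\varepsilon>0$ there are $q$ and $\eta$ with the following property. If every labeling satisfies at most an $\eta$ fraction of the edges, then every feasible solution costs more than $(2-\varepsilon)qN$.*

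Replacing distance $0$ between distinct points by $1/n^2$ gives the same hardness for ultrametrics without co-located points.

### 3.2 Linear Programming Relaxation

We turn to Theorem 3. The algorithm of Section 2 handles the case $\mathrm{OPT}=0$. Otherwise, by trying the values $2^id(p,p')$ with $0\le i\le\log_2n+1$, we may assume that we know $U$ with $\mathrm{OPT}\le U\le2\,\mathrm{OPT}$. Truncate all distances at $10U$ and put $d(j,\emptyset)=10U$. This does not affect solutions of cost below $10U$.

Fix an integer $h$ and constants $\delta,\delta_0>0$ with $h\delta\le1$, and put $\Lambda=\delta/(4\delta_0)$. Call a point $p$ *dense* if some $R\in\{2\delta_0U/s:s=1,\dots,n\}$ satisfies
$$R\,|\mathrm{Ball}(p,R)|\ge\delta_0U\quad\text{and}\quad R\,|\mathrm{Ball}(p,\Lambda R)|\le2\delta_0U. \tag{1}$$
Let $R_p$ be the least such $R$.

We guess a set $H$ of centers held in reserve, a set $G$ of forced centers, a set $F$ of allowed centers, and integers $\omega$ and $K_H$. Let $Z$ be the set of dense points in $F$.

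In the following program, $m_j$ indicates that $j$ is kept, and $x_{ij}$ indicates that $j$ uses $i$ without being counted as kept. For new points, $m_j=D_j=0$. All variables lie in $[0,1]$.

$$
\begin{aligned}
\min\ &\textstyle\sum_{i,j}d(i,j)x_{ij}+\sum_jD_jm_j\\
\text{s.t. }&\textstyle m_j+\sum_ix_{ij}=1,\qquad x_{ij}+m_j\mathbf 1[\mu_1(j)=i]\le y_i&&\text{for all }i,j,\\
&\textstyle y(P)=k-|H|,\qquad\sum_jm_j\ge K-K_H,\\
&y_i=1\text{ on }G,\qquad y_i=0\text{ outside }F,\\
&y(\mathrm{Ball}(p,2R_p))\ge1&&p\in Z,\\
&\textstyle\sum_{j:\mu_1(j)=i}D_jm_j\le\delta_0U\,y_i&&i\notin G,\\
&\textstyle\sum_{j:\mu_1(j)=i}m_j\ge\omega\,y_i&&i\notin G\cup Z.
\end{aligned}
$$

**Lemma 8.** *In polynomial time one can list guesses, one of which has the following properties.*

1. *The value LP of the program is at most $\mathrm{OPT}+h\delta U$.*
2. *$H\cap F=\emptyset$ and $|H|\le h$. If $|H|<h$, then $\omega=n+1$.*
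3. *Each $o\in H$ can keep $w_o^*\le\omega$ of its old points at total cost at most $\delta_0U$, where $\sum_{o\in H}w_o^*=K_H$.*

The proof is in Appendix C. The guess will let us dispose of $h$ surplus centers. A dense surplus center can be dropped, and any other can replace a member of $H$.

Let $(x,m,y^0)$ be an optimal solution of the program, and shrink $F$ to the support of $y^0$. Put $\phi_j=m_j/y^0_{\mu_1(j)}$, with $\phi_j=0$ when $m_j=0$. Define
$$w_i=\sum_{j:\mu_1(j)=i}\phi_j,\qquad f_i=\sum_{j:\mu_1(j)=i}\phi_jD_j,\qquad \mathrm{bud}(y)=(y(P),\,w\cdot y).$$
Opening $i$ fractionally keeps $w_i$ points at cost $f_i$. For $i\in F$, we have $f_i\le\delta_0U$ unless $i\in G$, and $w_i\ge\omega$ unless $i\in G\cup Z$.

For $y\in[0,1]^F$, put
$$L_j(y)=\int_0^{10U}\big(1-y(\mathrm{Ball}(j,u))\big)^+du,\qquad L(y)=f\cdot y+\sum_jL_j(y).$$
These functions are convex, and $L_i(y)\le d(i,j)+L_j(y)$. If $y(P)\ge1$, then $L_j(y)$ is the cost of assigning $j$ to its nearest unit of mass. Note that $L(y^0)\le2\,\mathrm{LP}\le4U$.

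Call $y$ *$a$-safe* if $y(\mathrm{Ball}(p,aR_p))\ge1$ for all $p\in Z$.

### 3.3 The Rounding Process

Put $\alpha=12/5$, $\beta=\alpha-1=7/5$ and $\theta=0.035$. For small $\varepsilon$, choose in order
$$T=\frac1\varepsilon,\quad c_1=12e^{5T},\quad\gamma=\frac{\varepsilon}{c_1},\quad\zeta=\frac{\varepsilon^2\gamma^2}{512T},\quad h_0=\Big\lceil\frac{64T}{\varepsilon\zeta}\Big\rceil,$$
$$h=h_0+8,\quad\delta=\frac\varepsilon h,\quad c_2=2\cdot29^2\cdot4^{h_0+2},\quad\tau=\frac{\varepsilon}{10n(nT+h_0+1)}.$$
Then choose a constant $\delta_0$ so small that $hc_2\delta_0\le\varepsilon$ and $\Lambda\ge c_2/\varepsilon$. From now on, constants hidden in $O(\cdot)$ are absolute.

A state consists of a vector $y\in[0,1]^F$ with $y(P)\geq1$, a set $O$ of *opened* centers on which $y=1$, and a set $E$ of *extra* centers. Initially $y=y^0$, $O=G$ and $E=\emptyset$. A point $i\notin O$ with $y_i>0$ is *alive*.

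**Neighborhoods.** For each alive $i$, scan the mass of $y$ in order of distance from $i$, starting with $i$ itself. Let the measure $p_i$ be the first unit of mass. Let $r_i$ and $\bar r_i$ be its maximum and mean distance from $i$.

Let $q_i$ be the mass that comes next in the scan. We stop when $q_i$ has total mass $\min\{\theta,\bar r_i/r_i\}$, or when no mass remains within distance $\beta r_i$. Here $0/0=0$. Let $\theta_i$ be the total mass of $q_i$, and put $\kappa_{i\ell}=(p_i(\ell)+q_i(\ell))/y_\ell$ for $y_\ell>0$. Then
$$\kappa_{ii}=1,\qquad\sum_\ell y_\ell\kappa_{i\ell}=1+\theta_i,\qquad\theta_i\le1-y_i,\qquad\sum_\ell y_\ell\kappa_{i\ell}\,d(i,\ell)\le\alpha\bar r_i. \tag{2}$$

**Moves.** The state evolves as a continuous-time Markov chain with two kinds of moves.

* A *ring* at $\ell$ has rate $y_\ell$. It multiplies each alive $y_i$ by $1-\kappa_{i\ell}$. If $\ell$ was alive, it then sets $y_\ell=1$ and adds $\ell$ to $O$. Let $\Delta^\ell$ be the resulting change of $y$.
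* *Growth* has rate $1/\tau$. It multiplies each alive $y_i$ by $1+\tau\theta_i$.

By (2), $y$ stays in $[0,1]^F$ and is a martingale. Its total mass stays at least $1$.

**Large moves.** Define the polytope
$$\mathcal P=\{z\in[0,1]^F:\ z=1\text{ on }G,\ L(z)\le c_1U,\ z\text{ is }2\cdot4^{h_0+2}\text{-safe}\}.$$
Let $\mathcal B=\{\mathrm{bud}(z-y^0):z\in\mathcal P\}\subseteq\mathbb R^2$. Let $\|\cdot\|$ be the norm with unit ball $\mathcal B\cap(-\mathcal B)$, taken to be infinite outside the span of this set. It can be evaluated by linear programming.

Suppose a move would change $y$ by $\Delta$ with $\|\mathrm{bud}(\Delta)\|>\zeta$. We then *thin* it. With $\psi=\zeta/\|\mathrm{bud}(\Delta)\|$, its change becomes $\psi\Delta$ and its rate is divided by $\psi$. A thinned ring at an alive $\ell$ adds $\ell$ to $E$ instead of $O$. Thinning preserves the martingale property. It plays the role of the forced openings in [2].

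The process *freezes* after $h_0$ thinned moves, or if some move has infinite norm.

We stop at a uniformly random time in $[0,T]$. Appendix D bounds the connection cost at that time. Appendix E shows that the budget error has norm at most $\gamma$ with probability at least $1-\varepsilon$. Mixing in a $\gamma$ fraction of a point of $\mathcal P$ then cancels the error exactly. Appendix F rounds the result and completes the proof of Theorem 3.

## Conclusion and Future Work

The approximation threshold of label consistent $k$-center is $3$. For label consistent $k$-median it is $2$ on ultrametrics. In general metrics we have shown only that it lies between $2$ and $12/5$, and determining it remains open. It would also be interesting to find the thresholds for $k$-means and for the model proposed in [3] in which labels are not tied to centers.

## A Proof of Lemma 5

Consider a feasible solution of radius below $3$. It opens all $k-K$ isolated points, and it opens at least $K$ old centers. So it opens exactly $K$ old centers and no bottom point.

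The old centers within distance $2$ of a bottom point $(e,x)$ are the points $(e,s)$ and $(v,s)$ with $s\in x$ and $v\in e$. Replace each open middle point $(e,s)$ by $(v,s)$ for some $v\in e$. Every bottom point still has a center within distance $2$. Let $T_s$ be the set of all $v$ such that $(v,s)$ is now open. Then
$$\sum_s|T_s|\le K\le(1+3\eta)\kappa|W|\le(1+c/2)\kappa|W|.$$

Hence $|T_s|\le(1+c)\kappa$ for at least a $c/4$ fraction of the $s\in W$. Each such $T_s$ misses at least $c\kappa\ge c|E|/3$ edges. By averaging, some edge $e$ is missed by $T_s$ for at least a $c^2/12>\eta$ fraction of all $s$.

The remaining values of $s$ are too few to cover the hypergraph. So some hyperedge $x$ consists only of vertices $s$ for which $T_s$ misses $e$. Then $(e,x)$ has no center within distance $2$, a contradiction. ∎

## B Proof of Lemma 7

Consider a feasible solution of cost below $2qN$. It has a center at every site and at every padding location. Let $N+x$ be the number of its centers at sites. Let $A_v$ be the set of all $a$ such that option $(v,a)$ has no center.

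Counting centers gives $\sum_v|A_v|\ge|V|+x$. Each option without a center costs $r$. Hence $\sum_v|A_v|<2|V|$ and $x<|V|$.

At most $N+x$ kept points are themselves old centers. So at least $qN-x$ option points are kept, each at cost $1$. Let $I$ be the number of option points whose location has no center and whose old center is open. The cost is at least
$$r(|V|+x)+(qN-x)-I\ge2qN-I .$$

It remains to bound $I$. For each site $u$, choose $b_u$ such that $c(u,b_u)$ is open; if no old center at $u$ is open, choose $b_u$ arbitrarily. At most $x$ further old centers are open. They contribute at most $xq|\Sigma|\le\eta qN$ to $I$. The rest of $I$ is at most
$$\sum_{v}\ \sum_{\text{slots }(u,t)\text{ of }v}\big|\{a\in A_v:\pi_{e_t}(a)=b_u\}\big| .$$
Fix an integer $M$ and split this sum according to the size of $A_v$.

*Vertices with $|A_v|>M$.* Let $n_{e,b}=|A_v\cap\pi_e^{-1}(b)|$. By Jensen's inequality and smoothness,
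$$\mathbb E_{e\ni v}\max_bn_{e,b}\le\Big(\mathbb E_{e\ni v}\sum_bn_{e,b}^2\Big)^{1/2}\le\big(|A_v|+\eta|A_v|^2\big)^{1/2}\le|A_v|\sqrt{1/M+\eta}.$$
These vertices contribute at most $2qN\sqrt{1/M+\eta}$.

*Vertices with $|A_v|\le M$.* For $e=(v,w)$, put $B_e=\pi_e(A_v)$ if $|A_v|\le M$, and $B_e=\emptyset$ otherwise. Let $p$ be the probability that $B_e\cap B_{e'}\ne\emptyset$, where $e,e'$ are independent random edges at a random $w$.

Label each $v$ by a random element of $A_v$. Independently, let each $w$ pick a random incident edge $e'$ and take a random element of $B_{e'}$ as its label. Use arbitrary labels when these sets are empty. In expectation this satisfies at least a $p/M^2$ fraction of the edges, so $p\le M^2\eta$.

Let $Y_u$ be the number of indices $t$ with $b_u\in B_{e_t}$. Since $Y_u\le1+\binom{Y_u}2$, the average of $Y_u$ over the sites is at most $1+q^2p$. These vertices therefore contribute at most $MN(1+q^2M^2\eta)$.

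Altogether,
$$\frac I{qN}\le\eta+2\sqrt{1/M+\eta}+\frac Mq+qM^3\eta .$$
Choosing $M$ large, then $q$ large, and then $\eta$ small makes this less than $\varepsilon$. ∎

## C Proof of Lemma 8

Fix an optimal solution with exactly $k$ centers. Let $w_o^*$ be the number of points kept by its center $o$, and let $f^*_o$ be their total cost.

**The reserve.** Starting from the optimal centers, we delete centers one at a time. Call a center $o$ of the current set $C$ *cheap* if $f_o^*\le\delta_0U$ and deleting $o$ raises $\sum_jd(j,C)$ by at most $\delta U$. Repeatedly delete a cheap center of least $w_o^*$, until $h$ centers are deleted or none is cheap.

Let $H$ be the set of deleted centers and $C'$ the set of remaining ones. Put $K_H=w^*(H)$. Put $\omega=\max_{o\in H}w_o^*$ if $|H|=h$, and $\omega=n+1$ otherwise.

The centers in $C'$ keep at least $K-K_H$ points. Sending all other points to their nearest center gives total cost at most $\mathrm{OPT}+h\delta U\le2U$. In particular, $C'\ne\emptyset$.

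The cost of deleting a center can only increase when other centers are deleted. Hence no $o\in C'$ with $w_o^*<\omega$ is cheap in $C'$.

**The forced centers.** Let $N_o$ be the set of points whose nearest center in $C'$ is $o$, breaking ties arbitrarily. Let $G$ consist of those $o\in C'$ for which $f_o^*$ or $\sum_{j\in N_o}d(j,o)$ exceeds $\delta_0U$. Then $|G|\le3/\delta_0$.

We claim that every $o\in C'\setminus G$ with $w_o^*<\omega$ is dense. Put $\ell=d(o,C'\setminus\{o\})$. Since $o$ is not cheap, $|N_o|\ell>\delta U$. Take $R=2\delta_0U/|N_o|$. By Markov's inequality, at least half of $N_o$ lies in $\mathrm{Ball}(o,R)$. Moreover $\Lambda R<\ell/2$, so $\mathrm{Ball}(o,\Lambda R)\subseteq N_o$. This gives (1).

**The allowed centers.** We use the sparsification idea of Li and Svensson [14]. Start with $F=P\setminus H$. While some dense $p\in F$ has $d(p,C')>2R_p$, pick such a point with the largest $d(p,C')$. Remove from $F$ all points at distance less than $d(p,C')$ from $p$. No point of $C'$ is ever removed.

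If $p'$ is picked after $p$, then $d(p,p')\ge d(p,C')>R_p+R_{p'}$. So the balls $\mathrm{Ball}(p,R_p)$ of the picked points are disjoint. By (1), each contributes at least $\delta_0U$ to $\sum_jd(j,C')\le2U$. Thus at most $2/\delta_0$ points are picked.

The whole guess is described by a constant number of points, distances, and integers up to $n+1$. Hence it can be enumerated in polynomial time. The integral solution with centers $C'$ satisfies every constraint of the program. ∎

## D Bounding the Connection Cost

Fix a state and a point $j$. Write $d_i=d(i,j)$, $D=D_j$, $\phi=\phi_j$, $\mu=\mu_1(j)$ and $b=d(j,O\cup E)$.

Each alive $i$ offers $j$ an *ordinary piece* of mass $y_i$ and price $\alpha d_i$. The exception is $i=\mu$. It offers an ordinary piece of mass $(1-\phi)y_\mu$, and a *keep piece* of mass $\phi y_\mu$ and price $\beta D$.

A *plan* takes an amount $x_a$ of each piece $a$, at most its mass, with total $\sigma\le1$. If $\pi_a$ denotes the price, the value of the plan is
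$$\sum_ax_a\pi_a+(1-\sigma)b .$$
Let $g_j$ be the least value of a plan. This extends the potential of [2] by the keep piece. Put
$$\chi_j=1-\phi\,\mathbf 1[\mu\in O],\qquad\Phi_j=\chi_jg_j .$$
The LP assignment gives an initial plan, in which any mass on $G$ is left to the term $(1-\sigma)b$. Since $1+\beta=\alpha$, initially
$$f\cdot y^0+\sum_j\Phi_j\le\alpha\,\mathrm{LP}. \tag{3}$$

Fix an optimal plan that takes the cheapest pieces first and uses only prices below $b$. We use the following notation for it.

* $m$ is its amount of the keep piece, and $s=\sigma-m$.
* $c$ is the total distance cost of its ordinary pieces, and $V_j=c+mD$.
* $\lambda=b$ if $\sigma<1$. Otherwise $\lambda$ is the largest price used.

For a piece $a$ at $i$, write $d_a=d_i$, $\theta_a=\theta_i$ and $\kappa_{a\ell}=\kappa_{i\ell}$. Let $g_j^\ell$ and $\Phi_j^\ell$ be the values after an unthinned ring at $\ell$.

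**Lemma 9.** *In every state,*
$$\sum_\ell y_\ell(\Phi_j^\ell-\Phi_j)-\chi_j\sum_ax_a\theta_a(\lambda-\pi_a)\le-\chi_jV_j/1000 .$$

*Proof.* If $\mu\in O$, there is no keep piece and $\chi_j$ is a constant factor. So we may assume $\chi_j=1$.

Put $b_\ell=\min\{b,d_\ell\}$. After a ring at $\ell$, we may use either the empty plan or the surviving part of the current plan. Therefore
$$g_j^\ell\le d_\ell,\qquad g_j^\ell\le g_j+\sum_ax_a\kappa_{a\ell}(b_\ell-\pi_a)^+.$$
Let $x(\ell)$ be the amount that the plan takes at $\ell$. Apply the first bound with weight $x(\ell)$ and the second with weight $y_\ell-x(\ell)$. At $\ell=\mu$ we may omit weight $m$ from the first bound, because $y_\mu\Phi_j^\mu\le(y_\mu-m)g_j^\mu$.

The left side of the lemma is thus at most
$$c-\sigma g_j+\sum_ax_a(B_a+X_a), \tag{4}$$
where, for a piece $a$ at $i$,
$$B_a=\sum_\ell p_i(\ell)\Big(1-\frac{x(\ell)}{y_\ell}\Big)(b_\ell-\pi_a)^+,\qquad X_a=\sum_\ell q_i(\ell)\big(\max\{\pi_a,b_\ell\}-\lambda\big).$$

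*General bounds.* For a piece $a'$ at $\ell$, put $x'_{a'}=x_{a'}(1-p_i(\ell)/y_\ell)$. The coefficients in $B_a$ sum to $1-\sigma+\sum_{a'}x'_{a'}$. Hence
$$B_a\le(1-\sigma)(b-\pi_a)+\sum_{a'}x'_{a'}(d_i+r_i-\pi_a)^+. \tag{5}$$
If $x'_{a'}>0$, then $p_i$ does not take all the mass at $\ell$, so $r_i\le d_i+d_{a'}$.

Each unit of $q_i$ contributes at most $\alpha d_i$ to $X_a$. If $\sigma<1$, this holds because $\lambda=b$. If $\sigma=1$, let $e$ be the largest distance used by the plan. Then $r_i\le d_i+e$ and $\lambda\ge\beta e$. So $b_\ell\le d_i+\beta r_i\le\alpha d_i+\lambda$, while $\pi_a\le\lambda$.

*The keep piece.* Here $i=\mu$, so only ordinary pieces appear in the sum in (5). We obtain
$$B_a+X_a\le(1-\sigma)(b-\pi_a)+c+(2-\beta)sD+\alpha\theta D. \tag{6}$$

*An ordinary piece at $i$.* Since $\alpha\ge2$, we have $(d_i+r_i-\pi_a)^+\le(r_i-d_i)^+$. This is at most $d_{a'}$ whenever $x'_{a'}>0$. Separately, convexity gives
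$$B_a\le\sum_\ell p_i(\ell)\,(d(i,\ell)-d_i)^+\le(\bar r_i/r_i)(r_i-d_i)^+.$$
Let $m'$ be the smaller of $\bar r_i/r_i$ and the value of $x'$ on the keep piece. Then $m'\le m$, and the two bounds imply
$$B_a\le(1-\sigma)(b-\pi_a)+c+m'(r_i-d_i)^+.$$
If $m'>0$, there are two cases.

* If $d(i,\mu)>\beta r_i$, then $(r_i-d_i)^+\le D/\beta$.
* Otherwise we use $(r_i-d_i)^+\le D$. The measure $p_i$ leaves at least $m'$ mass at $\mu$, and this mass is available to $q_i$. So at least $\min\{\theta,m'\}$ mass of $q_i$ lies within distance $d_i+D$ of $i$. Since $\lambda\ge\beta D$, each unit of that mass contributes at most $\alpha d_i-(\beta-1)D$ to $X_a$.

Put $M=\max\{5m/7,\ m-0.4\,\theta\}$. Both $m'/\beta$ and $m'-0.4\min\{\theta,m'\}$ are at most $M$. So in all cases
$$B_a+X_a\le(1-\sigma)(b-\pi_a)+c+\alpha\theta d_i+MD. \tag{7}$$

*Summing up.* Substitute (6), (7) and $g_j=\alpha c+\beta mD+(1-\sigma)b$ into (4). The terms in $b$ cancel. As $\alpha\theta=0.084$, what remains is at most
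$$-0.316\,c+D\big[s(M+0.6m)-1.316m\big].$$
If $M=5m/7$, the bracket is at most $-0.001m$, because $s\le1$. Otherwise $M=m-0.014$, and $s\le1-m$ bounds the bracket by $-1.6m^2+0.298m-0.014$. This is also at most $-0.001m$, because $0.299^2<4\cdot1.6\cdot0.014$. ∎

The state at the stopping time may still be fractional. We measure the unresolved part of point $j$ by
$$\mathrm{res}_j=145V_j+\sigma b\,\mathbf 1[\sigma\le3/4].$$

**Lemma 10.** *At a uniformly random time in $[0,T]$,*
$$\mathbb E\Big[f\cdot y+\sum_j\Phi_j\Big]\le\alpha\,\mathrm{LP}+2\varepsilon U,\qquad \mathbb E\Big[\mathbf 1[\text{not frozen}]\sum_j\chi_j\mathrm{res}_j\Big]=O(\varepsilon U).$$

*Proof.* Let $W(u)$ be the total mass of pieces of price at most $u$, so that $g_j=\int_0^b(1-W(u))^+du$. Define
$$\tilde g_j=\int_0^b\max\{1-W(u),-\tau\}\,du .$$
Then $g_j-10\tau U\le\tilde g_j\le g_j$. We track $\chi_j\tilde g_j$.

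For $u<\lambda$ we have $W(u)<1$, and the plan uses every piece of price at most $u$ in full. An unthinned growth move therefore lowers $\tilde g_j$ by at least $\tau\sum_ax_a\theta_a(\lambda-\pi_a)$. After multiplying by the rate $1/\tau$, this is the second term in Lemma 9. By convexity, thinning does not weaken this drift bound.

For a ring, passing between $\tilde g_j$ and $g_j$ costs at most $10\tau U$. After a thinned ring, mixing the two plans shows that the new value of $g_j$ is at most $(1-\psi)g_j+\psi g_j^\ell$. However, $\chi_j$ does not drop when $\ell=\mu$. This costs at most $\phi_jD_j$ more. Summed over $j$, it costs at most $f_\ell\le\delta_0U$ per thinned ring.

In expectation there are at most $nT$ unthinned rings, and there are at most $h_0$ thinned ones. So for every stopping time $t'\le T$ that is no later than freezing, Lemma 9 gives
$$\mathbb E\,\Phi_j(t')+\frac1{1000}\,\mathbb E\int_0^{t'}\chi_jV_j\,dt\le\Phi_j(0)+\mathrm{err}_j. \tag{8}$$
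The errors do not depend on $t'$, and
$$\sum_j\mathrm{err}_j\le10\tau Un(nT+h_0+1)+h_0\delta_0U\le2\varepsilon U.$$
Since $f\cdot y$ is a martingale, (3) and (8) prove the first claim. They also give $\sum_j\mathbb E\int\chi_jV_j\,dt=O(U)$.

Now let $t_j$ be the first time at which $\sigma\le3/4$, if this happens before $T$ and before freezing. At that time $\chi_jb\le4\Phi_j$.

The quantity $\chi_jb$ never increases. At rate at least $\sigma$, a point used by the plan rings, and then $b$ falls below $b/\beta$. So $\chi_jb$ has drift at most $-\frac27\chi_j\sigma b$. By (8),
$$\mathbb E\int_{t_j}\chi_j\sigma b\,dt\le14\,(\Phi_j(0)+\mathrm{err}_j),$$
where the integral runs until $T$ or freezing. Summing over $j$ and dividing by $T$ proves the second claim. ∎

## E Restoring the Budgets

We first show that any signed combination of the current moves is a direction in which the fractional solution can move at constant-factor cost.

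**Lemma 11.** *At all times, $y$ is $2\cdot4^{h_0+1}$-safe, and $\mathbb E\,L(y^t)\le4e^{5t}U$. In any state, let $v=\sum_\ell s_\ell y_\ell\Delta^\ell$ with $|s_\ell|\le1$. Then $y+v/8$ lies in $[0,1]^F$, equals $1$ on $G$, is $2\cdot4^{h_0+2}$-safe, and satisfies $L(y+v/8)\le3L(y)$.*

*Proof.* Let $x$ assign $j$ to its nearest unit of mass. After a ring at $\ell$, move the lost amounts $x_i\kappa_{i\ell}$ to $\ell$. We have $\bar r_i=L_i(y)\le d(i,j)+L_j(y)$. So by (2), the rate-weighted increase in cost is at most
$$\sum_{i\text{ alive}}x_i\,\alpha\bar r_i\le2\alpha L_j(y)\le5L_j(y).$$
Growth does not increase $L_j$, thinning is covered by convexity, and $f\cdot y$ is a martingale. This gives the bound on $\mathbb E\,L(y^t)$.

Suppose $y(\mathrm{Ball}(p,u))\ge1$. Every alive $i$ in this ball has $r_i\le2u$. So a ring that removes mass from the ball takes place within distance $u+2\beta u\le4u$ of $p$. After an unthinned such ring, $\mathrm{Ball}(p,4u)$ contains a member of $O$ forever. After a thinned one, $\mathrm{Ball}(p,4u)$ has mass at least $1$ by convexity. There are at most $h_0$ thinned moves, so $y$ is safe as claimed.

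For the statement on $v$, put $\xi_\ell=(1+s_\ell)y_\ell/8\in[0,y_\ell/4]$. By (2), an alive coordinate of $y+v/8$ equals
$$y_i\Big(1-\sum_\ell\kappa_{i\ell}\xi_\ell\Big)+\xi_i+\frac{\theta_iy_i}8,$$
and the other coordinates are unchanged. This value lies between $0$ and $2y_i$. It is also at most $y_i+(1-y_i)(\xi_i+1/8)\le1$.

Moving the amounts $x_i\kappa_{i\ell}\xi_\ell$ to $\ell$ gives a feasible assignment, since at most $\xi_\ell$ is moved to $\ell$. It costs at most $\frac54L_j(y)$ more than $x$. As above, it increases the radius of the assignment by a factor of at most $4$. ∎

**Lemma 12.** *At any time $t\le T$, with probability at least $1-\varepsilon$, the process is not frozen and $\|\mathrm{bud}(y^t-y^0)\|\le\gamma$.*

*Proof.* Let $A$ be a linear functional on $\mathbb R^2$. In each state, frozen or not, take $s_\ell=\operatorname{sign}A(\mathrm{bud}(\Delta^\ell))$, and let $v^t$ be the resulting vector $v$. By Lemma 11, convexity and $\mathbb E\,y^t=y^0$, both vectors
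$$y^0\pm\frac1{8T}\,\mathbb E\int_0^Tv^t\,dt$$
belong to $\mathcal P$. Consequently,
$$\mathbb E\int_0^T\sum_\ell y_\ell\,\big|A(\mathrm{bud}(\Delta^\ell))\big|\,dt\le8T\max_{\|u\|\le1}A(u). \tag{9}$$

Apply (9) to the functionals that vanish on the unit ball. It shows that, almost surely, no ring has infinite norm. The growth vector is $-\tau\sum_\ell y_\ell\Delta^\ell$, so the same holds for growth.

On the span of the unit ball, an Auerbach basis gives at most two functionals $A_i$ with $|A_i(u)|\le\|u\|\le\sum_i|A_i(u)|$. Applying (9) to them yields
$$\mathbb E\int_0^T\sum_\ell y_\ell\|\mathrm{bud}(\Delta^\ell)\|\,dt\le16T .$$
Growth contributes at most as much again. Thinning preserves the product of rate and norm. So the expected sum of the norms of all budget jumps is at most $32T$.

Each thinned jump has norm exactly $\zeta$. The probability of freezing is therefore at most $32T/(\zeta h_0)\le\varepsilon/2$.

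Every jump has norm at most $\zeta$. So each martingale $A_i(\mathrm{bud}(y^t-y^0))$ has variance at most $32T\zeta$, and
$$\mathbb E\,\|\mathrm{bud}(y^t-y^0)\|\le2\sqrt{32T\zeta}=\varepsilon\gamma/2 .$$
Markov's inequality completes the proof. ∎

We also need a rounding that preserves both budgets and may lose a constant factor. It uses the bundles and the greedy matching of Charikar and Li [4], which also underlie the rounding in [3].

**Lemma 13.** *Let $y\in[0,1]^F$ with $y(P)\ge1$. In polynomial time one can sample $\hat y\in[0,1]^F$ with the following properties.*

1. *$\mathbb E\,\hat y=y$, $\mathrm{bud}(\hat y)=\mathrm{bud}(y)$, and $\hat y$ has at most four fractional coordinates.*
2. *If $y(\mathrm{Ball}(j,u))\ge1/2$, then $\Pr[d(j,\operatorname{supp}\hat y)>29u]\le(1-y(\mathrm{Ball}(j,u)))^+$. In particular, $\mathbb E\,d(j,\operatorname{supp}\hat y)\le58L_j(y)$.*
3. *$\hat y$ is an explicit convex combination of indicator vectors of sets $X$. Each $X$ meets $\mathrm{Ball}(j,29u)$ whenever $y(\mathrm{Ball}(j,u))\ge1$. If $y(P)$ is an integer, then $|X|=y(P)$.*

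*Proof.* Let $\rho_p$ be the least radius with $y(\mathrm{Ball}(p,\rho_p))\ge1/2$. Scan the points by increasing $\rho_p$. Make $p$ a *representative* if no earlier representative is within distance $4\rho_p$.

Let $\nu_p$ be half the distance from a representative $p$ to the nearest other one, or $\infty$ if there is none. The open balls of radius $\nu_p$ around the representatives are disjoint, and each has mass at least $1/2$. Match the representatives greedily, closest pairs first.

Form a laminar family from the singletons, the set $P$, the balls $\mathrm{Ball}(p,u)$ with $p$ a representative and $u<\nu_p$, and the unions of the open balls of matched pairs. The constraints $\lfloor y(A)\rfloor\le z(A)\le\lceil y(A)\rceil$ over this family define an integral polytope $\Pi$.

Let $\hat y$ be a random vertex, with mean $y$, of $\Pi\cap\{z:\mathrm{bud}(z)=\mathrm{bud}(y)\}$. Suppose it has $a$ fractional coordinates. On these coordinates, the tight laminar constraints are equivalent to constraints on disjoint sets with integer sums. Each such set has at least two elements. Hence $a\le a/2+2$, which proves property 1.

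Decompose $\hat y$ into integral points $X$ of $\Pi$, and draw $X$ from this decomposition. Then $X\subseteq\operatorname{supp}\hat y$. Each set $A$ of the family is missed by $X$ with probability $(1-y(A))^+$.

If $\nu_p<\infty$, then $p$ or its nearest representative is matched at distance at most $2\nu_p$. The two balls of that pair have radii at most $\nu_p$ and total mass at least $1$. So $d(p,X)\le5\nu_p$ always holds.

Now suppose $y(\mathrm{Ball}(j,u))\ge1/2$. Some representative $p$ is within distance $4u$ of $j$, and $\mathrm{Ball}(j,u)\subseteq\mathrm{Ball}(p,5u)$. If $5u<\nu_p$, the larger ball belongs to the family. Otherwise $d(j,X)\le4u+5\nu_p\le29u$. This proves the tail bound and property 3.

The bound on the expectation follows by integration, using $1-y(\mathrm{Ball}(j,u))>1/2$ for $u<\rho_j$. ∎

## F Proof of Theorem 3

Use the guess from Lemma 8. Let $(y,O,E)$ be the state at a uniformly random time in $[0,T]$, and suppose that the event $\mathcal E$ of Lemma 12 holds.

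**Step 1: rounding the remainder.** Apply Lemma 13 to $y$ to obtain $\hat y$, and put $Y=\operatorname{supp}\hat y\cup E$. Then $Y\supseteq O\cup E$, so $d(j,Y)\le b$. We claim that
$$\mathbb E\,d(j,Y)\le(1-\sigma)b+\mathrm{res}_j\le g_j+\mathrm{res}_j .$$
This is immediate if $\sigma\le3/4$. Otherwise, for $u\ge4V_j$, the plan of $j$ has mass at least $1/2$ within distance $u$. Let $\bar x(u)$ be its mass beyond distance $u$. Lemma 13 gives
$$\mathbb E\,d(j,Y)\le116V_j+\int_0^b\big(1-\sigma+\bar x(u/29)\big)\,du\le(1-\sigma)b+145V_j .$$

Put $Q_1=f\cdot\hat y+\sum_j\chi_jd(j,Y)$. By Lemmas 8 and 10,
$$\mathbb E[Q_1\mathbf 1_{\mathcal E}]\le\alpha\,\mathrm{OPT}+O(\varepsilon U). \tag{10}$$

**Step 2: cancelling the budget error.** Since $\|\mathrm{bud}(\hat y-y^0)\|\le\gamma$, linear programming finds $z\in\mathcal P$ with
$$\mathrm{bud}(z-y^0)=-\frac{1-\gamma}\gamma\,\mathrm{bud}(\hat y-y^0).$$
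Then $y'=(1-\gamma)\hat y+\gamma z$ satisfies $\mathrm{bud}(y')=\mathrm{bud}(y^0)$.

Apply Lemma 13 to $y'$ to obtain $\hat y'$. Let $X$ be a set of largest weight $w(X)$ in its decomposition. Then
$$|X|=k-|H|,\qquad w(X)\ge K-K_H,\qquad G\subseteq X,\qquad d(p,X)\le c_2R_p\ \text{ for }p\in Z .$$
The last property follows from Lemma 11, the safety of $z$, and two applications of Lemma 13(3).

Let $E'$ consist of $E$ and the fractional coordinates of $\hat y$ and $\hat y'$. Then $E'\subseteq F$ and $|E'|\le h$. The set $X^+=X\cup E'$ contains $\operatorname{supp}\hat y'$. Consider
$$Q_2=f(X)+\sum_j\big(1-\phi_j\mathbf 1[\mu_1(j)\in X]\big)\,d(j,X^+).$$

Let $I=\{i:\hat y_i=1\}$, which contains $O$. For $o\in I$ and any $j$, Lemma 13 and convexity give
$$\mathbb E\,d(o,X^+)\le58L_o(y')\le58\gamma\,\big(d(o,j)+L_j(z)\big). \tag{11}$$
Every point of $Y\setminus I$ belongs to $X^+$, so the final bound in (11) holds for all $o\in Y$.

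Let $o_j$ be the point of $Y$ nearest to $j$. The term of $j$ in $Q_2$ is at most
$$\chi_j\big(d(j,Y)+d(o_j,X^+)\big)+\phi_j\mathbf 1[\mu_1(j)\in O\setminus X]\,\big(D_j+d(\mu_1(j),X^+)\big).$$
By (11), the distances to $X^+$ in these terms have total expectation at most $58\gamma(Q_1+c_1U)$.

The terms $\phi_jD_j$ add up to $f(O\setminus X)$. Together with $f(X)$, they give at most $f(I)+f(X\setminus I)$. The indicator vector of $X$ differs from $\hat y'$ in at most four coordinates, all outside $G$. So this last sum has expectation at most $f\cdot\hat y+\gamma c_1U+4\delta_0U$.

Thus, conditioned on Step 1,
$$\mathbb E\,Q_2\le(1+O(\varepsilon))\,Q_1+O(\varepsilon U). \tag{12}$$

**Step 3: removing the surplus.** Delete from $X^+$ every $p\in(E'\setminus X)\cap Z$. A point whose nearest center was $p$ pays at most $c_2R_p$ more.

By (1), the points in $\mathrm{Ball}(p,\Lambda R_p)$ pay at most $2c_2\delta_0U$ more in total. For any other point, the distance grows by a factor of at most $1+c_2/\Lambda$. Over all deletions, the cost rises to at most $(1+\varepsilon)Q_2+2\varepsilon U$.

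Every remaining $p\in E'\setminus X$ lies outside $G\cup Z$. Hence $w_p\ge\omega$ and $f_p\le\delta_0U$. If such a point exists, then $\omega\le n$, and so $|H|=h$.

Match these points to distinct members of $H$, and open the unmatched members of $H$. There are now exactly $k$ centers. Let each matched point $p$ keep its fractions $\phi_j$, and let each opened $o\in H$ keep its $w_o^*$ points.

Since $w_p\ge\omega\ge w_o^*$, the total kept amount is at least $w(X)+K_H\ge K$. The additional cost is at most $h\delta_0U\le\varepsilon U$. Fact 4 now gives a feasible clustering of cost at most $(1+\varepsilon)Q_2+3\varepsilon U$.

**Success probability.** By (10), (12) and Lemma 12, the expected cost conditioned on $\mathcal E$ is at most $(\alpha+O(\varepsilon))\mathrm{OPT}$. By Markov's inequality, one run achieves cost $(\alpha+O(\varepsilon))\mathrm{OPT}$ with probability $\Omega(\varepsilon)$. We take the best of $O(\varepsilon^{-1}\log n)$ runs for each guess and rescale $\varepsilon$.

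**Time complexity.** Continuous time is needed only in the analysis. The expected number of moves up to time $T$ is at most $(n+1/\tau)T+h_0$. The algorithm simulates the sequence of moves for $\varepsilon^{-2}$ times this many steps, which reaches time $T$ with probability at least $1-\varepsilon^2$. It attempts Steps 1–3 from every state that it visits.

To keep bit lengths polynomial, take the parameters rational and round $y$ after each move as follows. Consider the polytope of all vectors $z$ that

* lie in the smallest closed cell of the grid $2^{-B}\mathbb Z^F$ containing $y$;
* satisfy every inequality $z(\mathrm{Ball}(p,u))\ge1$ that $y$ satisfies;
* have $\|\mathrm{bud}(z-y^0)\|<\infty$.

Replace $y$ by a random vertex of this polytope with mean $y$. Such a vertex has polynomial size. The replacement preserves safety, the martingale property, and all integral coordinates. For a large enough polynomial $B$, it changes $L$, $\tilde g_j$ and the budget norm by exponentially small amounts, which the $O(\varepsilon)$ terms absorb. ∎
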